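\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmD}{Decomposition Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corI}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{quest}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\Th}{\Theta}
\newcommand{\cc}{\mathfrak c}
\newcommand{\DD}{\mathcal D}
\newcommand{\act}{\curvearrowright}

\title[Star decompositions and geometrical finiteness]
{Star decompositions of convergence groups and geometrical finiteness
on non-metrisable compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}
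\subjclass[2020]{Primary 20F65, 20F67; Secondary 20E06, 37B05, 54D30}

\begin{document}

\begin{abstract}
Gerasimov and Potyagailo showed that a convergence group acting
cocompactly on the pairs of points of a compactum splits as a star of
groups with a finitely generated relatively hyperbolic centre.

In the first part of the paper we obtain the same conclusion from a
pointwise hypothesis, which allows countably many compact sets of pairs
in place of one, and fewer than continuum many exceptional points. The
group and the compactum are arbitrary.

In the second part we show that these cardinal bounds are optimal. The
free group of countable rank has a minimal convergence action on a
compactum of weight $\aleph_1$ in which every point is conical. So a
geometrically finite action need not be cocompact on pairs, which answers
a question of Gerasimov and Potyagailo. Under the continuum hypothesis,
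every torsion-free non-cyclic subgroup of a hyperbolic group has a minimal
convergence action in which every point is conical.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Part I of the paper.}
For a compact Hausdorff space (a \emph{compactum}) $T$ we write $\Th^nT$
for the space of its $n$-element subsets. An action of a discrete group
$G$ on $T$ is a \emph{convergence action} if it is properly discontinuous
on $\Th^3T$. It is \emph{$2$-cocompact} if $\Th^2T=GK$ for some compact
$K\subset\Th^2T$. By Gerasimov's theorem \cite[Main Theorem]{Ge1} a
non-elementary $2$-cocompact convergence action has finitely many orbits
of parabolic points and is \emph{geometrically finite}: each limit point
is conical or bounded parabolic. The structure of the group was found by
Gerasimov and Potyagailo.

\begin{thmD}[{\cite[Theorem A]{GePo1}}]
Let $G\act T$ be a non-elementary $2$-cocompact convergence action on a
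compactum. Then
\begin{itemize}
\item[$(\star)$] $G$ is the fundamental group of a finite star of groups.
The groups at the leaves are representatives $P_1,\dots,P_n$ of the
conjugacy classes of maximal parabolic subgroups. The central group $G_0$
is finitely generated, is hyperbolic relative to the infinite ones among
the edge groups $P_i\cap G_0$, and can be taken to contain any given
finite subset of $G$.
\end{itemize}
\end{thmD}

A decomposition of this kind characterises relatively hyperbolic groups
\cite[Theorem 3.1]{GePo1}, so the class of groups in the theorem cannot be
enlarged. What can be improved is the hypothesis on the action. The
authors of \cite{GePo1} ask in their Introduction whether, for minimal
actions, geometrical finiteness already implies $2$-cocompactness. We
weaken the hypothesis as follows, and then show that the answer to their
question is negative. Put $\cc=2^{\aleph_0}$.

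\begin{dfn}\label{almost}
A convergence action $G\act T$ with limit set $\Lambda$ is
\emph{almost $2$-cocompact} if there are compact sets
$K_1,K_2,\ldots\subset\Th^2T$ with the following property. For all but
fewer than $\cc$ points $x\in\Lambda$ there is $n=n(x)$ such that
$\{x,y\}\in GK_n$ for all but fewer than $\cc$ points $y\in\Lambda$.
\end{dfn}

A $2$-cocompact action satisfies this with a single compact set and no
exceptions other than $y=x$. The definition combines two weak forms of
expansivity known in topological dynamics, the pointwise one \cite{Re} and
the countable one \cite{MS}.

\begin{thmA}
Let $G\act T$ be a non-elementary almost $2$-cocompact convergence action
of an arbitrary group on an arbitrary compactum. Then the action on the
limit set is $2$-cocompact, and $G$ has the decomposition $(\star)$.
\end{thmA}

The new assertion is the cocompactness; $(\star)$ then follows from the
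Decomposition Theorem. We prove that an action which is not $2$-cocompact
has a perfect set of points violating Definition \ref{almost}, whichever
sets $K_n$ are chosen (Proposition \ref{perfect}). As a consequence we
find exactly what must be added to geometrical finiteness.

\begin{corI}[Corollary \ref{equiv}]
A minimal convergence action on a compactum $T$ is $2$-cocompact if and
only if $\Th^2T/G$ is $\sigma$-compact and fewer than $\cc$ points of $T$
are neither conical nor bounded parabolic.
\end{corI}

\noindent{\bf Historical remarks and comments.}
The earlier results fall into two cases.

\smallskip
\noindent{\it Case 1. $T$ is metrisable.}
Bowditch \cite{Bo1} and Tukia \cite{Tu2} proved that an action with only
conical points is cocompact on triples, and Bowditch proved that the
group is then hyperbolic. Tukia \cite[Theorem 1C]{Tu2} showed that a
minimal geometrically finite action is $2$-cocompact, and Yaman \cite{Ya}
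related such actions to relative hyperbolicity. Recently C.~Yang
\cite[Theorem 1.2]{Y}, answering a question from \cite{YY}, proved that a
non-elementary action with countably many non-conical limit points is
geometrically finite. Here $\Th^2T$ is $\sigma$-compact, so the Corollary
contains \cite[Theorem 1C]{Tu2} and \cite[Theorem 1.2]{Y} in the forms
just quoted. Neither is used in its proof.

\smallskip
\noindent{\it Case 2. $T$ is arbitrary.}
The closest result is \cite[Theorem 1.3]{Y}: for a minimal action, a point
$x$ is conical or bounded parabolic if and only if there is a compact
$K_x\subset\Th^2T$ with $\{x,y\}\in GK_x$ for all $y\ne x$. This concerns
one point at a time, and the question of \cite{GePo1} is whether $K_x$ can
be taken independent of $x$. By Theorem A it can, as soon as countably
many sets $K_x$ suffice. Our proof uses Gerasimov's idea of a horosphere
\cite{Ge1}, and Yang's idea of finding a perfect set in a complete
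``orbit uniform'' metric \cite{Y}. We have to work with pseudometrics
which do not determine the topology of $T$, and to produce a bad point
from the mere failure of cocompactness.

\medskip
\noindent{\bf Part II of the paper.}
Sections 4--6 are devoted to examples.

\begin{thmB}
The free group $F_\infty$ of countably infinite rank has a minimal
convergence action on a first countable compactum $T$ of weight $\aleph_1$
such that every point of $T$ is conical. This action is geometrically
finite, but it is not $2$-cocompact and does not satisfy $(\star)$.
\end{thmB}

No additional set-theoretic axiom is needed here. Theorem B answers the
question of \cite{GePo1}, and shows that metrisability cannot be removed
from the theorems of Bowditch, Tukia and Yaman recalled above. (In
particular the equivalence quoted in \cite[Lemma 2.12]{Y} requires
metrisability. The results of \cite{Y} cited above are not affected.) It
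also shows that Theorem A is sharp: one can allow neither $\aleph_1$
compact sets nor $\cc$ exceptional points (Remark \ref{sharp}).

The space $T$ is an inverse limit of Bowditch boundaries, arranged so that
the inverse limit of the sets of parabolic points is empty. Countable
inverse limits of convergence actions were studied in \cite{MOY}, and
$F_\infty$ served in \cite{GePo2} to give two $2$-cocompact actions with
no common blow-up. Surjective inverse systems with empty limit are
classical \cite{HS}. Our recursion is modelled on Luzin's construction of
an almost disjoint family \cite{Lu}.

One might hope that finite generation restores the implication. Under the
continuum hypothesis (CH) it does not.

\begin{thmC}
Assume {\rm CH}. Let $G\act T_0$ be a minimal convergence action of a
countable group on a metrisable compactum, in which non-conical points
have trivial stabilisers. Then there are a minimal convergence action of
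$G$ on a first countable compactum $T$, all of whose points are conical,
and an equivariant continuous map $T\to T_0$.
\end{thmC}

This applies to some non-hyperbolic groups with a finite classifying space
(Corollary \ref{typeF}). The proof makes one orbit conical at the price of
blowing up another, and repeats this $\omega_1$ times. It is an
equivariant relative of Fedorchuk's resolutions \cite{Fe}. We have not
been able to remove CH from it.

\begin{quest}
Can one construct in ZFC a minimal geometrically finite action of a
finitely generated group which is not $2$-cocompact?
\end{quest}

\section{Convergence groups}

We collect the standard facts that we need; see \cite{Bo2}, \cite{Ge1},
\cite{Tu1}.

A net in $G$ is \emph{wandering} if it eventually leaves every finite set.
A wandering net $(g_i)$ is \emph{collapsing}, with \emph{attractor} $a$
and \emph{repeller} $r$, if $g_i\to a$ uniformly on compact subsets of
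$T\setminus\{r\}$. Then $(g_i^{-1})$ is collapsing with attractor $r$ and
repeller $a$. An action is a convergence action if and only if every
wandering net has a collapsing subnet \cite[Proposition P]{Ge1}. For
metrisable $T$ one may use sequences.

The \emph{limit set} $\Lambda$ is the set of all attractors. The action is
\emph{non-elementary} if $|\Lambda|\ge3$. In that case $\Lambda$ has no
isolated points and is the least non-empty closed invariant set.

\medskip
\noindent{\bf Convention.} A convergence action is called \emph{minimal}
if it is non-elementary and $T=\Lambda$.
\medskip

A point $x\in\Lambda$ is \emph{conical} if there are a sequence $(g_n)$ in
$G$ and points $a\ne b$ such that $g_nx\to b$ and $g_ny\to a$ for all
$y\ne x$. It is \emph{parabolic} if its stabiliser is infinite and has no
other fixed point, and \emph{bounded parabolic} if moreover the stabiliser
is cocompact on $\Lambda\setminus\{x\}$. For metrisable $T$ the stabiliser
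of a conical point is finite or is a finite extension of a cyclic group
generated by a loxodromic element \cite{Tu1}, \cite[Theorem 3A]{Tu2}.

Let the action be minimal. By \cite[Proposition 8.3.1]{Ge2} the set
$X=G\sqcup T$ has a compact Hausdorff topology, extending that of $T$, in
which $G$ is a dense set of isolated points, and such that $G\act X$ is a
convergence action with limit set $T$. This is the \emph{attractor sum}.
It is metrisable if $T$ is metrisable and $G$ is countable. Since
$g_i=g_i\cdot1$, a collapsing net converges in $X$ to its attractor.

In Part II we also use the following result.

\begin{lem}[{\cite[Theorem 1.1, Lemma 2.3]{MOY}}]\label{moy}
Let a countable group have minimal convergence actions on metrisable
compacta $T'$ and $T$.
\begin{itemize}
\item[\sf 1)] There is at most one equivariant continuous map $T'\to T$.
The preimage of a conical point under it is a single conical point.
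\item[\sf 2)] Such a map exists if both actions are geometrically finite
and every maximal parabolic subgroup for $T'$ lies in one for $T$.
\end{itemize}
\end{lem}

\section{Decomposition of almost $2$-cocompact convergence groups}

In Subsections 3.1 and 3.2 we fix a minimal convergence action $G\act T$
and a continuous pseudometric $\rho$ on its attractor sum $X$.

\subsection{Orbit pseudometrics}
For $g\in G$ and $x,y\in X$ put
$$
\rho_g(x,y)=\rho(g^{-1}x,g^{-1}y),\qquad
D_\rho(x,y)=\sup_{g\in G}\rho_g(x,y),\qquad
\ell_\rho(x)=\limsup_{g\to\infty}\rho_g(1,x),
$$
where $g\to\infty$ refers to the filter of cofinite subsets of $G$. We
omit the subscript of $D$ and $\ell$ when $\rho$ is clear. The
pseudometric $D$ is $G$-invariant. If $\rho$ is a metric, $D$ is the orbit
uniform metric of \cite{Y}.

\begin{lem}\label{basic}
\begin{itemize}
\item[\sf 1)] For every $\ve>0$ there is a finite symmetric set
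$S\subset G$ containing $1$ such that
\begin{equation}\label{beh}
\min\{\rho_g(h,z),\rho_h(g,z)\}\le\ve
\quad\text{for all } z\in X \text{ and } g,h\in G
\text{ with } g^{-1}h\notin S.
\end{equation}
\item[\sf 2)] The function $\ell$ vanishes on $G$, is $G$-invariant, and
satisfies $|\ell(x)-\ell(y)|\le D(x,y)$.
\item[\sf 3)] If $x\ne y$ then $\ell(x)\le D(x,y)$.
\item[\sf 4)] The pseudometric space $(T,D)$ is complete.
\end{itemize}
\end{lem}

\begin{proof}
1) We may take $g=1$. If the statement fails, there are a collapsing net
$(h_i)$ and points $z_i$ with $\rho(h_i,z_i)>\ve$ and
$\rho(h_i^{-1},h_i^{-1}z_i)>\ve$. As $h_i^{-1}$ tends to the repeller, the
points $h_i^{-1}z_i$ eventually avoid a neighbourhood of it. So $z_i$ and
$h_i$ both tend to the attractor, a contradiction.

2) If $h\in G$ and $(g_i)$ is collapsing, then $g_i$ and $g_ih$ have the
same limit. Hence $\ell(h)=0$, and the base point $1$ in the definition of
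$\ell$ can be replaced by any element of $G$. This gives the invariance.
The last assertion is the triangle inequality.

3) Suppose $\ell(x)>0$ and take a collapsing net with
$\rho(g_i,g_ix)\to\ell(x)$. Its repeller must be $x$. Then $g_iy$ and
$g_i$ have the same limit, so $\rho(g_iy,g_ix)\to\ell(x)$.

4) Let $(x_n)$ be $D$-Cauchy and let $x$ be a cluster point of it in the
compactum $T$. The sets $\{z:D(x_n,z)\le\ve\}$ are closed in $T$. For
large $n$ they contain almost all $x_m$, and hence contain $x$.
\end{proof}

Inequality \eqref{beh} is a metric form of the Dynkin property used in
\cite{Ge1} and \cite{GePo1}. It is also the Behrstock inequality of
\cite{BBF}, and the induction in Lemma \ref{proj} below is a familiar way
of using it.

\subsection{Horospheres}
Fix $\ve>0$ and a set $S$ satisfying \eqref{beh}.

\begin{dfn}
The \emph{horosphere} of a point $x\in T$ is
$$H_\ve(x)=\{h\in G:\ \rho_g(h,x)\le3\ve\ \text{ for all } g\notin hS\}.$$
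We put $\Omega_\ve=\{x\in T:1\in H_\ve(x)\}$. Thus $h\in H_\ve(x)$ if and
only if $h^{-1}x\in\Omega_\ve$.
\end{dfn}

\begin{lem}\label{pieces}
The set $\Omega_\ve$ is a finite union of sets of $D$-diameter at most
$6\ve$.
\end{lem}

\begin{proof}
For $g\notin S$ the $\rho_g$-diameter of $\Omega_\ve$ is at most $6\ve$.
The pseudometric $\max_{g\in S}\rho_g$ is continuous, so $T$ is covered by
finitely many sets of diameter at most $6\ve$ for it.
\end{proof}

\begin{lem}[Projection to a horosphere]\label{proj}
Let $x\in T$ and $\ell(x)<2\ve$. For every $k\in G\setminus H_\ve(x)$
there is $h\in H_\ve(x)$ with $\rho_h(k,x)>2\ve$. In particular
$H_\ve(x)\neq\emptyset$ and $x\in G\Omega_\ve$.
\end{lem}

\begin{proof}
Put $h_0=k$. As long as $h_n\notin H_\ve(x)$, choose $h_{n+1}\notin h_nS$
with $\rho_{h_{n+1}}(h_n,x)>3\ve$. We show by induction on $n$ that
\begin{equation}\label{chain}
\rho_{h_n}(h_m,h_{n-1})\le\ve,\quad\text{and hence}\quad
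\rho_{h_n}(h_m,x)>2\ve,\qquad 0\le m<n.
\end{equation}
This is trivial for $m=n-1$. Assume it for $n$, let $m<n$, and suppose
that $h_{n+1}$ is defined. By \eqref{beh} with $z=x$ we have
$\rho_{h_n}(h_{n+1},x)\le\ve$. Therefore
$\rho_{h_n}(h_m,h_{n+1})>\ve$. Now \eqref{beh} with $z=h_m$ gives
$\rho_{h_{n+1}}(h_m,h_n)\le\ve$, which completes the induction.

The inequality $\rho_{h_n}(h_m,h_{n+1})>\ve$ and the condition
$h_{n+1}\notin h_nS$ show that the $h_n$ are distinct. Since
$\ell(x)<2\ve$, only finitely many $g$ satisfy $\rho_g(k,x)>2\ve$. So by
\eqref{chain} the process stops, and its last element is the required $h$.
\end{proof}

The next lemma is a version, for a single pseudometric, of the implication
$(3)\Rightarrow(2)$ in \cite[Theorem 1.3]{Y}.

\begin{lem}\label{discrete}
Let $x\in T$ and $\ell(x)=0$. Put $P=\{g\in G:D(x,gx)=0\}$ and suppose
that $D(x,gx)>6\ve$ for all $g\notin P$. Then
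\begin{itemize}
\item[\sf 1)] $H_\ve(x)\subset PF$ for a finite set $F\subset G$;
\item[\sf 2)] for every $y\in T$ with $D(x,y)>0$ there is $h\in H_\ve(x)$
with $\rho_h(x,y)\ge2\ve$.
\end{itemize}
\end{lem}

\begin{proof}
1) Let $h,h'\in H_\ve(x)$. If $h^{-1}x$ and $h'^{-1}x$ lie in the same one
of the sets of Lemma \ref{pieces}, then $D(x,hh'^{-1}x)\le6\ve$, so
$h\in Ph'$.

2) We first check that $y$ is not in the closure of $H_\ve(x)$. Otherwise
$y=\lim p_if$ for some $f\in F$ and a wandering net $(p_i)$ in $P$. For
each $g\in G$ we then have
$$\rho_g(y,x)=\lim\rho_g(p_if,x)=\lim\rho_g(p_if,p_ix)
=\lim\rho_{p_i^{-1}g}(f,x)=0,$$
contrary to $D(x,y)>0$.

Hence there is a net $k_i\to y$ in $G\setminus H_\ve(x)$. By Lemma
\ref{proj} there are $h_i\in H_\ve(x)$ with $\rho_{h_i}(k_i,x)>2\ve$. If
$(h_i)$ has a constant subnet, we conclude by passing to the limit. If
not, we may assume that it is collapsing. Its attractor lies in the
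closure of $H_\ve(x)$ and so differs from $y$. Thus $h_i^{-1}k_i$ and
$h_i^{-1}$ have the same limit, and $\rho_{h_i}(k_i,1)\to0$. Also
$\rho_{h_i}(1,x)\to0$ because $\ell(x)=0$. This contradicts
$\rho_{h_i}(k_i,x)>2\ve$.
\end{proof}

\subsection{Proof of Theorem A}
The theorem is a consequence of the following statement.

\begin{prop}\label{perfect}
Let $G\act T$ be a minimal convergence action which is not $2$-cocompact,
and let $\rho^0$ be a continuous pseudometric on $X$. Then there are a
continuous pseudometric $\rho\ge\rho^0$ and a non-empty set $Z\subset T$
such that every $D_\rho$-ball of positive radius centred in $Z$ contains
at least $\cc$ points of $Z$.
\end{prop}

\begin{proof}
We first construct $\rho$. Suppose that $\rho^{n-1}$ is defined. The pairs
with $\rho^{n-1}(a,b)\ge2^{-n}$ form a compact subset of $\Th^2T$, and its
translates do not cover $\Th^2T$. So there are distinct $a_n,b_n\in T$
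with $D_{\rho^{n-1}}(a_n,b_n)\le2^{-n}$. Choose a continuous
$u_n:X\to[0,1]$ with $u_n(a_n)\ne u_n(b_n)$ and put
$$\rho^n(z,z')=\rho^{n-1}(z,z')+2^{-n}|u_n(z)-u_n(z')|.$$
The uniform limit $\rho$ of the $\rho^n$ is continuous, and $D=D_\rho$
satisfies
$$0<D(a_n,b_n)\le3\cdot2^{-n}.$$

Next we make these pairs converge. By Lemma \ref{basic}.3 we have
$\ell(a_n)\to0$. By Lemma \ref{proj}, for every $\ve$ almost all $a_n$ lie
in $G\Omega_\ve$. By Lemma \ref{pieces} the set $\{a_n\}$ is therefore
totally bounded for the pseudometric $\overline D(a,b)=\inf_gD(a,gb)$.
Pass to a subsequence with $\overline D(a_n,a_{n+1})<2^{-n}$. Replacing
the pairs $(a_n,b_n)$ one after another by translates, we obtain
$D(a_n,a_{n+1})<2^{-n}$. By Lemma \ref{basic} there is $x\in T$ with
$D(a_n,x)\to0$, and $\ell(x)=0$.

We also have $D(b_n,x)\to0$, and for each $n$ one of the numbers
$D(a_n,x)$, $D(b_n,x)$ is positive. Thus the conclusion of Lemma
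\ref{discrete}.2 fails for every $\ve$. Hence for every $\ve$ there is
$g\in G$ with $0<D(x,gx)\le6\ve$. Let $Z$ be the $D$-closure of $Gx$ in
$T$. After identifying points at distance zero, $Z$ becomes a complete
metric space without isolated points. Every ball in such a space contains
a Cantor set.
\end{proof}

\begin{proof}[Proof of Theorem A]
Replacing $T$ by $\Lambda$ and $K_n$ by $K_n\cap\Th^2\Lambda$, we may
assume that the action is minimal. For each $n$, finitely many continuous
functions $X\to[0,1]$ suffice to separate the two points of every pair in
$K_n$. A weighted sum gives a continuous pseudometric $\rho^0$ which is
bounded below on each $K_n$ by some $\delta_n>0$.

Suppose that the action is not $2$-cocompact, and take $\rho$ and $Z$ from
Proposition \ref{perfect}. All pairs in $GK_n$ satisfy
$D_\rho\ge\delta_n$. So for every $x\in Z$ and every $n$ there are at
least $\cc$ points $y$ with $\{x,y\}\notin GK_n$. As $|Z|\ge\cc$, this
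contradicts Definition \ref{almost}. Thus the action is $2$-cocompact, and
the Decomposition Theorem gives $(\star)$.
\end{proof}

\subsection{Corollaries of Theorem A}
The first corollary is read off from $(\star)$.

\begin{cor}
A group with a non-elementary almost $2$-cocompact convergence action is
generated by a finite set together with finitely many parabolic subgroups.
If there are no parabolic points, it is a finitely generated hyperbolic
group.\qed
\end{cor}

\begin{cor}\label{equiv}
For a minimal convergence action $G\act T$ on a compactum the following
are equivalent.
\begin{itemize}
\item[\sf 1)] The action is $2$-cocompact.
\item[\sf 2)] The action is geometrically finite and $\Th^2T/G$ is
$\sigma$-compact.
\item[\sf 3)] Fewer than $\cc$ points are neither conical nor bounded
parabolic, and $\Th^2T/G$ is $\sigma$-compact.
\item[\sf 4)] The action is almost $2$-cocompact.
\end{itemize}
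\end{cor}

\begin{proof}
The implication $1)\Rightarrow2)$ follows from \cite[Main Theorem]{Ge1},
$2)\Rightarrow3)$ is trivial, and $4)\Rightarrow1)$ is Theorem A. Assume
3). Since $\Th^2T$ is locally compact and the quotient map is open, there
is an increasing sequence of compact sets $K_n$ such that the open sets
$W_n=G\cdot\operatorname{int}K_n$ cover $\Th^2T$. If $x$ is conical, with
associated points $a,b$, choose $n$ with $\{a,b\}\in W_n$. If $x$ is
bounded parabolic and $C\subset T\setminus\{x\}$ is a compact set meeting
every orbit of its stabiliser in $T\setminus\{x\}$, choose $n$ such that
$\{x,y\}\in W_n$ for all $y\in C$. In both cases
$\{x,y\}\in W_n\subset GK_n$ for all $y\ne x$. This proves 4).
\end{proof}

\section{Chains of bases in the free group of countable rank}

In this section $G=F_\infty$. A \emph{basis} is a free basis enumerated as
$B=(b_0,b_1,\dots)$. Put $B_n=\langle b_k:k\ge n\rangle$. The subgroups
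$B_n$ with $n\ge1$ are the \emph{tails} of $B$. We write $B\preceq B'$ if
every tail of $B$ contains a conjugate of a tail of $B'$. This relation is
reflexive and transitive.

We use two standard facts. A free factor $R$ of $G$ is malnormal:
$R\cap gRg^{-1}\ne1$ implies $g\in R$. If $R$ contains a conjugate $Q$ of
a tail, then $R=C*Q$ by the Kurosh theorem, and $C$ is finitely generated,
being a free factor of $G/\langle\!\langle Q\rangle\!\rangle$.

\begin{lem}\label{upper}
Every non-empty countable $\preceq$-chain of bases has an upper bound.
\end{lem}

\begin{proof}
Let $\DD$ be the countable set of all conjugates of tails of the bases in
the chain. For any finitely many members of $\DD$ there is a member
conjugate into each of them.

\smallskip
\noindent{\bf Claim.} {\it Let $G=A*Q$ with $Q\in\DD$, and let $g\in G$,
$S\in\DD$. Then $Q=C*Q'$, where $C$ is finitely generated, $g\in A*C$, and
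$Q'\in\DD$ is conjugate into $S$.}
\smallskip

Choose a finite $F\subset Q$ with $g\in\langle A,F\rangle$. Any basis in
the chain gives a splitting $G=A_1*R$ with $F\subset A_1$ and $R\in\DD$.
Take $Q''\in\DD$ contained in $R$ and conjugate into both $Q$ and $S$.
Then $G=A_2*Q''$ with $A_1\subset A_2$. By the Kurosh theorem
\cite[I.5.5]{Se}, $Q$ is the free product of a free group and of the groups
$Q\cap uA_2u^{-1}$ and $Q\cap vQ''v^{-1}$, where $u$ and $v$ run over
suitable representatives of $Q\backslash G/A_2$ and $Q\backslash G/Q''$.
Taking the vertex fixed by $A_2$ as the base point of the Bass--Serre
tree, we may assume that $u=1$ occurs. One of the $v$ satisfies
$vQ''v^{-1}\subset Q$. Put $Q'=vQ''v^{-1}$ and let $C$ be the product of
the other factors. Then $C$ is finitely generated and
$F\subset Q\cap A_2\subset C$. The Claim follows.

Enumerate $G$ and $\DD$ by the positive integers. Start with a splitting
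$G=C_0*Q^0$, where $Q^0\in\DD$, and apply the Claim repeatedly. We get
$Q^{i-1}=C_i*Q^i$, where $C_0*\dots*C_i$ contains the $i$-th element of
$G$ and $Q^i$ is conjugate into the $i$-th member of $\DD$. So $G$ is the
free product of the finitely generated groups $C_i$. Concatenating their
bases gives a basis of $G$, and each $Q^i$ contains a tail of it. This
basis is an upper bound.
\end{proof}

\begin{lem}\label{coset}
Let $H,K$ be finitely generated subgroups of a free group of finite rank,
and let $a,c$ be elements of that group. If no positive power of $a$ lies
in $H\cup K$, then $a^N\in HcK$ for only finitely many $N>0$.
\end{lem}

\begin{proof}
Choose $d$ such that, in the Cayley tree, $H$ and $K$ are $d$-quasiconvex
and $a^j$ is within $d$ of the segment $[1,a^N]$ whenever $0\le j\le N$.
If $a^N=hck$ with $h\in H$, $k\in K$, this segment lies in
$[1,h]\cup[h,hc]\cup[hc,a^N]$, and $hcK=a^NK$. So for each such $j$ either
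$a^j$ is within $d'=2d+|c|$ of $H$, or $a^{j-N}$ is within $d'$ of $K$.
The $d'$-neighbourhoods of $H$ and $K$ are finite unions of right cosets,
each containing at most one power of $a$. Hence $N$ is bounded.
\end{proof}

The next proposition is the inductive step. It produces a free factor $P$
which shares a tail of the new basis with some conjugate of each $P_\al$,
but shares no conjugate of a tail with $P_\al$ itself.

\begin{prop}\label{step}
Let $B$ be a basis and let $P_\al$ $(\al\in I)$ be free factors of $G$,
each containing a conjugate of a tail of $B$. Let $\varphi_\al:G\to\Z$ be
linearly independent homomorphisms with $\varphi_\al(P_\al)=0$. Then there
is a basis $B'\succeq B$ such that, for $P=B'_1$,
\begin{itemize}
\item[\sf 1)] some homomorphism $\varphi:G\to\Z$ outside the rational span
of the $\varphi_\al$ vanishes on $P$;
\item[\sf 2)] for no $\al$ does $P\cap P_\al$ contain a conjugate of a
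tail of $B'$.
\end{itemize}
\end{prop}

\begin{proof}
For integers $N_1,N_2,\dots$, to be chosen below, put $b'_0=b_0$, $w_1=1$
and
$$b'_n=w_n\,b_nb_{n-1}^{-1}\,w_n^{-1},\qquad
w_{n+1}=w_n\,b_{n-1}^{N_n}\qquad(n\ge1).$$
Let $G_n=\langle b_0,\dots,b_n\rangle$. Since $w_n\in G_{n-1}$, the
elements $b'_0,\dots,b'_n$ form a basis of $G_n$. So $B'=(b'_n)$ is a
basis of $G$. For $j\ge k\ge1$ we have $w_k^{-1}w_j\in B_{k-1}$. Therefore
\begin{equation}\label{tails}
B'_k\subset w_kB_{k-1}w_k^{-1},
\end{equation}
and $B\preceq B'$. Define $\varphi$ by $\varphi(b_k)=1$ for all $k$. It
vanishes on $P$. Every $\varphi_\al$ vanishes on a tail of $B$ and
$\varphi$ does not, so 1) holds.

We now choose the $N_n$. Fix $c_\al\in G$ and $m(\al)\geq 1$ such that
$R_\al=c_\al^{-1}P_\al c_\al$ contains $B_{m(\al)}$. Let $n(\al)\ge1$ be
the least $n$ with $\varphi_\al(B_n)=0$. By linear independence each set
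$I_n=\{\al:n(\al)=n\}$ is finite.

Let $\pi_n:G\to G_n$ be the retraction sending $b_k$ to $b_n$ for all
$k>n$. It kills $b'_k$ for $k>n$. So the group
$$H_n=\pi_n(P)=\langle b'_1,\dots,b'_n\rangle$$
depends only on $N_1,\dots,N_{n-1}$, as does $w_n$. For $\al\in I_n$ put
$K_\al=\langle\pi_n(R_\al),b_n\rangle$. This group is finitely generated,
because $R_\al$ is generated by $B_{m(\al)}$ and a finite set. It lies in
$\ker\varphi_\al$, because $\varphi_\al\circ\pi_n=\varphi_\al$ and
$\varphi_\al(b_n)=0$. Also $w_n^{-1}H_nw_n\subset\ker\varphi$. Neither
$\varphi$ nor $\varphi_\al$ vanishes on $b_{n-1}$. Apply Lemma \ref{coset}
in $G_n$ with $a=b_{n-1}$, $H=w_n^{-1}H_nw_n$, $K=K_\al$ and
$c=w_n^{-1}\pi_n(c_\al)$. It allows us to choose $N_n$ so that
$$w_{n+1}\notin H_n\,\pi_n(c_\al)\,K_\al\qquad\text{for all }\al\in I_n.$$
Whatever the later exponents are, $\pi_n(w_k)\in w_{n+1}\langle b_n\rangle$
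for $k>n$. As $b_n\in K_\al$, we obtain
\begin{equation}\label{avoid}
w_k\notin P\,c_\al R_\al\qquad\text{for all }\al\in I
\text{ and }k>n(\al).
\end{equation}

Suppose that $gB'_kg^{-1}\subset P\cap P_\al$. We may assume that
$k>\max\{n(\al),m(\al)\}$. Since $B'_k\subset P$, malnormality of $P$
gives $g\in P$. By \eqref{tails} the group $gB'_kg^{-1}$ lies both in
$(gw_k)R_\al(gw_k)^{-1}$ and in $c_\al R_\al c_\al^{-1}$. Malnormality of
$R_\al$ gives $gw_k\in c_\al R_\al$, which contradicts \eqref{avoid}. This
proves 2).
\end{proof}

\begin{cor}\label{luzin}
There are bases $B^\al$ $(\al<\omega_1)$ of $G$, with first tails
$P_\al=B^\al_1$, such that for all $\al<\beta$ we have
$B^\al\preceq B^\beta$, and $P_\al\cap P_\beta$ contains no conjugate of a
tail of $B^\beta$.
\end{cor}

\begin{proof}
We construct the bases by recursion, together with linearly independent
homomorphisms $\varphi_\al$ vanishing on $P_\al$. At the step $\beta$ take
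an upper bound $B$ of the earlier bases (Lemma \ref{upper}; any basis if
$\beta=0$). Apply Proposition \ref{step} with $I=\{\al:\al<\beta\}$, and
put $B^\beta=B'$, $\varphi_\beta=\varphi$.
\end{proof}

\section{A geometrically finite action which is not $2$-cocompact}

\subsection{Inverse limits}
The first assertion of the next lemma is known \cite{Ge1}, \cite{MOY}. We
include its short proof.

\begin{lem}\label{limit}
Let $T$ be the limit of a directed inverse system of minimal convergence
actions of $G$ on metrisable compacta $T_i$, with equivariant continuous
bonding maps. Then $G\act T$ is a minimal convergence action. If every
point of $T$ has a conical image in some $T_i$, then $T$ is first
countable and all its points are conical.
\end{lem}

\begin{proof}
By minimality the bonding maps are onto, hence so are the projections, and
every orbit in $T$ is dense. A compact subset of $\Th^3T$ projects into
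$\Th^3T_i$ for all large $i$. So the action on $\Th^3T$ is properly
discontinuous. The limit set is non-empty, closed and invariant, so it
equals $T$.

Let $x\in T$ have a conical image $\bar x\in T_i$. Take a sequence $(g_n)$
with $g_n\bar x\to\bar b$ and $g_n\bar y\to\bar a\ne\bar b$ for all
$\bar y\ne\bar x$. It is wandering. Consider any subnet which is
collapsing on $T$. Its attractor lies over $\bar a$, so every point over
$\bar x$ must be its repeller. Hence $x$ is the only point over $\bar x$.
By compactness the preimages of a countable base at $\bar x$ form a base
at $x$.

Thus $T$ is first countable, and so sequentially compact. Fix $y_0\ne x$
and pass to a subsequence with $g_nx\to b$ and $g_ny_0\to a$. These limits
lie over $\bar b$ and $\bar a$, so they are distinct. Every collapsing
subnet now has repeller $x$ and attractor $a$. Therefore $g_ny\to a$ for
all $y\ne x$, and $x$ is conical.
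\end{proof}

\subsection{Proof of Theorem B}
Let $G=F_\infty$ and let $\DD$ be the set of tails of the bases $B^\al$
from Corollary \ref{luzin}. Write $Q\le Q'$ if $Q'$ is conjugate into $Q$.
This makes $\DD$ a directed set.

A tail $Q=B_n$ is the vertex group of a splitting of $G$ as a rose with
$n$ petals and trivial edge groups. So $G$ is hyperbolic relative to $Q$.
It therefore has a minimal geometrically finite action on a metrisable
compactum $T_Q$, the Bowditch boundary, whose maximal parabolic subgroups
are the conjugates of $Q$ (see \cite{Hr} or \cite{Ge2} for countable
groups). By Lemma \ref{moy}, for $Q\le Q'$ there is a unique equivariant
continuous map $T_{Q'}\to T_Q$. By uniqueness these maps form an inverse
system. Put
$$T=\varprojlim_{Q\in\DD}T_Q.$$

\noindent{\bf Claim.} {\it Every point $x=(x_Q)\in T$ has a conical
coordinate.}
\smallskip

Otherwise each $x_Q$ is parabolic, and its stabiliser is a conjugate of
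$Q$. Write the stabiliser of $x_{P_\al}$ as $g_\al P_\al g_\al^{-1}$. As
$G$ is countable, there are $\al<\beta<\omega_1$ with $g_\al=g_\beta$.
Translating $x$, we may assume that $g_\al=g_\beta=1$. For large $k$ the
tail $Q=B^\beta_k$ satisfies $P_\al\le Q$ and $P_\beta\le Q$. By
equivariance the stabiliser of $x_Q$ fixes $x_{P_\al}$ and $x_{P_\beta}$.
So $P_\al\cap P_\beta$ contains a conjugate of $B^\beta_k$, contrary to
Corollary \ref{luzin}. The Claim is proved.

By Lemma \ref{limit}, $G\act T$ is a minimal convergence action, $T$ is
first countable, and all its points are conical. The stabiliser of a point
of $T$ fixes a conical point of some $T_Q$, so it is trivial or infinite
cyclic. Since $G$ is not finitely generated, it is not generated by a
finitely generated subgroup and finitely many point stabilisers. Thus
$(\star)$ fails, and by the Decomposition Theorem the action is not
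$2$-cocompact. Finally $T$ has weight at most $\aleph_1$, because
$|\DD|\le\aleph_1$, and it is not metrisable by Corollary \ref{equiv}.
Theorem B is proved.\qed

\begin{rem}\label{sharp}
In this example $\Th^2T$ is covered by the interiors of $\aleph_1$ compact
sets. Each $x\in T$ is conical, so one of these sets $K$ satisfies
$\{x,y\}\in GK$ for all $y\ne x$. Hence Theorem A becomes false if
Definition \ref{almost} allows $\aleph_1$ compact sets, even with no
exceptional points. Moreover each point of $T$ is determined by one of its
coordinates, so $|T|=\cc$. Hence neither occurrence of ``fewer than
$\cc$'' in the definition can be replaced by ``at most $\cc$''.
\end{rem}

\section{Blow-ups with only conical points}

In this section $G$ is countable. Let $G\act T$ be a minimal convergence
action on a metrisable compactum and let $\rho$ be a metric defining the
topology of $X$. A collapsing sequence converges in $X$ to its attractor.
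Hence $x\in T$ is conical if and only if $\ell_\rho(x)>0$. Every
continuous pseudometric $\sigma$ on $X$ is uniformly continuous with
respect to $\rho$. So $\ell_\sigma$ vanishes at non-conical points, and
$D_\rho$-convergence implies $D_\sigma$-convergence. For a function $u$ we
write $d_u(z,z')=|u(z)-u(z')|$.

\subsection{Slowly varying functions}

\begin{lem}\label{bump}
Let $p,y\in T$ be non-conical points such that $p$ has trivial stabiliser
and $y\notin Gp$. Let $\sigma$ be a continuous pseudometric on $X$, let
$U\subset X$ be a neighbourhood of $p$, and let $\ve>0$. Then there is a
continuous function $\chi:X\to[0,1]$, equal to $1$ at $p$ and to $0$
outside $U$, such that for all $g\in G$ and $z\in X$
\begin{itemize}
\item[\sf a)] $d_\chi(g,gy)\le\ve$;
\item[\sf b)] $\min\{d_\chi(z,g),\ \sigma_g(z,p)\}\le\ve$;
\item[\sf c)] $\min\{d_\chi(z,g),\ d_\chi(g^{-1}z,g^{-1})\}\le\ve$,
provided that $g\ne1$.
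\end{itemize}
\end{lem}

\begin{proof}
Assume that $\ve<1/2$ and fix an integer $M\ge2/\ve$. We construct
neighbourhoods $U=V_1\supset\dots\supset V_{M+1}$ of $p$ and functions
$\theta_1,\dots,\theta_M$. Given $V_m$, choose a continuous
$\theta_m:X\to[0,1]$ equal to $1$ near $p$ and to $0$ outside $V_m$. Put
$\sigma^m=\max\{\sigma,d_{\theta_1},\dots,d_{\theta_m}\}$. Let $E_m$
consist of the elements $g$ with
$\max\{\sigma^m_g(1,p),\sigma^m_g(1,y)\}>\ve$ and of their inverses. It is
finite since $p$ and $y$ are non-conical. Choose
$V_{m+1}\subset\theta_m^{-1}(1)$ so small that
\begin{itemize}
\item[(i)] if $\sigma^m_g(z,p)>\ve$ and one of the points $g,z$ is in
$V_{m+1}$, then both are in $V_m$;
\item[(ii)] if $g\in E_m$, then $g,gy\notin V_{m+1}$, and
$gV_{m+1}\cap V_{m+1}=\emptyset$ unless $g=1$.
\end{itemize}
Condition (ii) can be met by the hypotheses on $p$ and $y$. If (i) could
not, there would be sequences $(g_n)$, $(z_n)$ with
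$\sigma^m_{g_n}(z_n,p)>\ve$, one tending to $p$ and the other staying
outside $V_m$. Along a subsequence on which $g_n$ is constant, neither
could tend to $p$. So $(g_n)$ is wandering, $\sigma^m_{g_n}(1,p)\to0$, and
eventually $\sigma^m_{g_n}(1,z_n)>\ve/2$. Lemma \ref{basic}.1, applied to
$\rho+\sigma^m$, gives $\rho(g_n,z_n)\to0$, a contradiction.

Put $\chi=\frac1M\sum_{m=1}^M\theta_m$. Say that an index $m\le M$
\emph{separates} two points if one of them is in $V_{m+1}$ and the other
is outside $V_m$. Their $\sigma^m$-distance is then at least $1$. If no
index separates two points, then at most two of the $\theta_m$ take
different values at them, so their $d_\chi$-distance is at most
$2/M\le\ve$.

a) If $m$ separates $g$ and $gy$, then $g\in E_m$, contrary to (ii).

b) If $\sigma_g(z,p)>\ve$, then by (i) no index separates $z$ and $g$.

c) Suppose that $k$ separates $z,g$ and that $m$ separates
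$g^{-1}z,g^{-1}$. Replacing $(g,z)$ by $(g^{-1},g^{-1}z)$ if necessary, we
may assume that $m\le k$. We have $\sigma^m_g(z,1)\ge1$, while (i) gives
$\sigma^m_g(z,p)\le\sigma^k_g(z,p)\le\ve$. So $\sigma^m_g(1,p)>\ve$ and
$g^{\pm1}\in E_m$. By (ii) neither $g$ nor $g^{-1}$ lies in $V_{m+1}$.
Since $V_{k+1}\subset V_{m+1}$, both $z$ and $g^{-1}z$ lie in $V_{m+1}$.
By (ii) again, $g=1$.
\end{proof}

\subsection{Making one orbit conical}

\begin{prop}\label{blow}
Let $x\in T$ be a non-conical point with trivial stabiliser, and let
$y\in T\setminus Gx$ lie in the $D_\rho$-closure of $Gx$. Then there are a
minimal convergence action of $G$ on a metrisable compactum $T'$ and an
equivariant continuous map $T'\to T$ such that every point outside $Gy$
has exactly one preimage, and the preimage of $x$ is conical.
\end{prop}

\begin{proof}
By Lemma \ref{basic}.2 the point $y$ is non-conical. Put $\ve_j=2^{-j}$
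and $\tau^0=\rho$. For $j=1,2,\dots$ we choose distinct elements
$h_j\in G$, closed neighbourhoods $U_j\not\ni y$ of $x_j=h_jx$, and
functions $\chi_j$, and we put $\tau^j=d_{\chi_j}$.

At the step $j$ let $\sigma=\max_{i<j}\tau^i$. Choose $h_j$, different from
the earlier ones, with
$$D_\sigma(x_j,y)\le\ve_j,\qquad h_j\notin U_1\cup\dots\cup U_{j-1}.$$
This is possible. Indeed a sequence $(g_n)$ with $D_\rho(g_nx,y)\to0$ is
wandering, so $\rho(g_n,g_nx)\to0$ and $g_n\to y$. Let $U_j$ lie in the
$\rho$-ball of radius $\ve_j$ about $x_j$ and miss $y,h_1,\dots,h_j$. Let
$\chi_j$ be given by Lemma \ref{bump} for $x_j,y,\sigma,U_j,\ve_j$.

The sets $U_j$ converge to $y$, so $f=\sup_j\chi_j$ is continuous on
$X\setminus\{y\}$. By construction
\begin{equation}\label{jump}
f(h_j)=0,\qquad f(h_jx)=1\qquad(j\ge1).
\end{equation}
The pseudometric $\tau=\sup_{j\ge0}\tau^j$ dominates $\rho$ and $d_f$. It
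is not continuous, but it still satisfies Lemma \ref{basic}.1.

\smallskip
\noindent{\bf Claim.} {\it For every $\eta>0$ there are only finitely many
$g\in G$ for which some $z\in X$ satisfies $\tau(z,g)>\eta$ and
$\tau_g(z,1)>\eta$.}
\smallskip

For such $g,z$ there are $i,j$ with $\tau^j(z,g)>\eta$ and
$\tau^i_g(z,1)>\eta$. By the symmetry $(g,z)\mapsto(g^{-1},g^{-1}z)$ it is
enough to treat the case $i\le j$. Fix $J$ with $\ve_J\le\eta/3$. If
$j\le J$, then $g$ lies in a finite set by Lemma \ref{basic}.1 for
$\max_{k\le J}\tau^k$. If $i=j>J$, then $g=1$ by Lemma \ref{bump}.c.
Finally let $j>J$ and $i<j$. Lemma \ref{bump}.b gives
$\tau^i_g(z,x_j)\le\ve_j$, and $\tau^i_g(x_j,y)\le\ve_j$ by the choice of
$h_j$. So $\tau^i_g(y,1)>\eta/3$. By Lemma \ref{bump}.a this forces
$i\le J$. As $y$ is non-conical, only finitely many $g$ remain. The Claim
is proved.

For fixed $h\in G$ the number $\tau_g(gh,1)\ge\rho(h,g^{-1})$ is bounded
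away from zero for $g\ne h^{-1}$, since $h$ is isolated. So the Claim with
$z=gh$ yields
\begin{equation}\label{persp}
\tau(gh,g)\to0\qquad(g\to\infty).
\end{equation}

Embed $G$ in $X\times[0,1]^G$ by
$z\mapsto\bigl(z,(f(h^{-1}z))_{h\in G}\bigr)$, and let $X'$ be the closure
of the image. It is a metrisable compactum. The formula
$g(z,(t_h))=(gz,(t_{g^{-1}h}))$ defines an action on $X'$ extending left
multiplication on $G$. The projection $X'\to X$ is equivariant and onto.
At a point $z\notin Gy$ all translates of $f$ are continuous, so $z$ has a
single preimage, whose coordinates are $t_h=f(h^{-1}z)$. Let
$T'=X'\setminus G$ be the preimage of $T$.

Let $(g_n)$ be a wandering sequence with $g_n\to a$ and $g_n^{-1}\to r$ in
$X'$. Then $a,r\in T'$. We show that the sequence is collapsing with
attractor $a$ and repeller $r$. If not, after passing to a subsequence
there are $z_n\in X'$ such that $z_n$ tends to a point other than $a$ and
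$g_n^{-1}z_n$ tends to a point other than $r$. By density we may take
$z_n\in G$. Distinct points of $X'$ differ in some coordinate, so there
are $h,h'\in G$ and $\eta>0$ such that for large $n$
$$\tau_h(z_n,g_n)>2\eta,\qquad\tau_{h'}(g_n^{-1}z_n,g_n^{-1})>2\eta.$$
Put $k_n=h^{-1}g_nh'$ and $\zeta_n=h^{-1}z_n$. By \eqref{persp} both
$\tau(k_n,h^{-1}g_n)$ and $\tau(k_n^{-1},h'^{-1}g_n^{-1})$ tend to zero.
Hence $\tau(\zeta_n,k_n)>\eta$ and $\tau_{k_n}(\zeta_n,1)>\eta$ for large
$n$, contrary to the Claim.

Thus $G\act T'$ is a convergence action. Every point of the infinite set
$T'$ is an attractor, so the action is minimal. Let $x'$ be the preimage
of $x$. Pass to a collapsing subsequence of $(h_j)$, with attractor $a$,
along which $h_jx'$ tends to a point $b$. By \eqref{jump} the coordinate
$t_1$ is $0$ at $a$ and $1$ at $b$. So $a\ne b$, the point $x'$ is the
repeller, and it is conical.
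\end{proof}

The next lemma provides many choices for $y$.

\begin{lem}\label{fresh}
Let $T_0$ be as in Theorem C and let $\pi:T\to T_0$ be equivariant and
continuous. Let $x\in T$ be non-conical and let $C\subset T_0$ be
countable. Then $x$ has trivial stabiliser, and the $D_\rho$-closure $Z$
of $Gx$ in $T$ contains a point $y$ with $\pi(y)\notin C$.
\end{lem}

\begin{proof}
By Lemma \ref{moy}.1 the point $\pi(x)$ is non-conical. So its stabiliser
is trivial, as is that of $x$, and $\pi$ is injective on $Gx$.

Suppose that for some $\ve>0$ we have $D_\rho(x,gx)>6\ve$ for all
$g\ne1$. By Lemma \ref{discrete} the set $H_\ve(x)$ is finite and
$\max_{h\in H_\ve(x)}\rho_h(x,z)\ge2\ve$ for all $z\in T\setminus\{x\}$.
Then $x$ is isolated in $T$, which is impossible. Hence every non-empty
open subset of $(Z,D_\rho)$ contains two points of $Gx$. So each fibre of
$\pi$ meets $Z$ in a closed nowhere dense set. As $Z$ is complete, Baire's
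theorem gives the required $y$.
\end{proof}

\subsection{Proof of Theorem C}
We construct an inverse system $(T_\al)_{\al<\omega_1}$ of minimal
convergence actions on metrisable compacta, starting with $T_0$. At limit
ordinals we take inverse limits (Lemma \ref{limit}). By CH, as soon as
$T_\gamma$ is constructed we can enumerate it as
$\{z_{\gamma,\xi}:\xi<\omega_1\}$. Fix in advance a map
$e:\omega_1\to\omega_1\times\omega_1$ taking every value uncountably many
times. A bar will denote the image of a point in $T_0$.

Suppose that $T_\al$ is defined and $e(\al)=(\gamma,\xi)$. Call $\al$
\emph{active} if $\gamma\le\al$, the point $z_{\gamma,\xi}$ has exactly
one preimage $x_\al$ in $T_\al$, and $x_\al$ is non-conical. If $\al$ is
not active, put $T_{\al+1}=T_\al$. If it is, use Lemma \ref{fresh} to
choose $y_\al$ in the $D$-closure of $Gx_\al$ such that $\bar y_\al$ lies
neither in $G\bar x_\al$ nor in $G\bar y_\beta$ for any active
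$\beta<\al$. Let $T_{\al+1}\to T_\al$ be given by Proposition \ref{blow}
for $x_\al$ and $y_\al$.

Put $T=\varprojlim T_\al$ and let $x\in T$. The orbits $G\bar y_\al$ are
pairwise disjoint. So for all $\al$ but at most one, the map
$T_{\al+1}\to T_\al$ is bijective between the fibres over $\bar x$. By
transfinite induction there is $\gamma<\omega_1$ such that the same is
true of $T_\al\to T_\gamma$ for every $\al\ge\gamma$. Let $z_{\gamma,\xi}$
be the image of $x$ in $T_\gamma$, and choose $\al\ge\gamma$ with
$e(\al)=(\gamma,\xi)$. Then either the image of $x$ in $T_\al$ is conical,
or $\al$ is active and the image of $x$ in $T_{\al+1}$ is conical. Lemma
\ref{limit} completes the proof.\qed

\begin{cor}\label{typeF}
Assume {\rm CH}. Every torsion-free non-cyclic subgroup $G$ of a
hyperbolic group has a minimal convergence action on a first countable
compactum all of whose points are conical. Among these groups there is one
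which has a finite classifying space and is not hyperbolic.
\end{cor}

\begin{proof}
Let $T_0$ be the limit set of $G$ in the boundary of the ambient group.
The action on $T_0$ is minimal. Every non-trivial element of $G$ is
loxodromic, so its fixed points are conical for $G$. Thus Theorem C
applies. A non-hyperbolic subgroup of a hyperbolic group having a finite
classifying space was constructed in \cite{IMM}.
\end{proof}

\end{document}
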